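\documentclass[11pt,a4paper]{article}

\usepackage[margin=2.45cm]{geometry}
\usepackage{mathtools,amssymb,amsthm,mathrsfs}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\var}{\operatorname{var}}
\newcommand{\diam}{\operatorname{diam}}
\def\EE{\mathbb{E}}
\def\MM{\mathbb{M}}
\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\TT{\mathbb{T}}
\def\XX{\mathbb{X}}
\def\ZZ{\mathbb{Z}}
\def\cC{\mathcal{C}}
\def\cK{\mathcal{K}}
\def\cR{\mathcal{R}}
\def\sL{\mathscr{L}}
\def\sfD{\mathsf{D}}
\def\bF{\mathbf{F}}
\def\one{\mathbf{1}}
\def\dint{\mathrm{d}}
\def\SO{\mathrm{SO}}

\begin{document}

\title{\bfseries An elementary proof of the central limit theorems\\ for geometric functionals of Poisson cylinder processes}
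\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Betken, Schulte and Th\"ale proved quantitative central limit theorems for the volume and for general geometric functionals of the union set of a stationary Poisson cylinder process. This paper gives a short proof of these theorems that needs no Malliavin calculus. It uses only the independence property of Poisson processes, the Mecke formula and the classical bounds for Stein's equation. A single error term controls the Wasserstein, the Kolmogorov and the multivariate $d_3$-distance, and it also gives convergence under second moments. As a by-product, the Berry--Esseen bound is obtained under a third instead of a fourth moment condition. A short derivation of the asymptotic variance formula is included.
\end{abstract}

\tableofcontents

\section{Introduction}

The union set of a Poisson process of cylinders with $m$-dimensional direction spaces is a basic example of a random set in $\RR^n$ with long-range dependence. For $m=0$ it is the Boolean model. Its volume in a window dilated by a factor $r$ was studied by Heinrich and Spiess \cite{HS09,HS13}. Betken, Schulte and Th\"ale \cite{BST} proved normal approximation at the rate $r^{-(n-m)/2}$ for the volume and for a large class of additive functionals, extending the theory of Hug, Last and Schulte \cite{HLS} for the Boolean model.

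The proofs in \cite{BST} rest on second-order Poincar\'e inequalities. Those of \cite{LPS} are used for the Wasserstein and the Kolmogorov distance, a variant from \cite{BPT} for the limit theorem under second moments, and the multivariate inequality of \cite{SY} for random vectors. All of these are derived by Malliavin calculus. The Kolmogorov bound alone has six error terms, and each has to be estimated. This route has since been shortened \cite{LRPY,Tra,TY}. Its most recent form \cite[Theorem 2.1]{TY} still uses Malliavin calculus, and for a normalised functional it has five terms, built from fourth moments of first- and second-order difference operators.

We replace these inequalities by a direct argument with three steps.
\begin{itemize}
\item[(1)] The functional is an integral of local contributions. Deleting the cylinders that pass near two given locations makes it independent of the contributions at those locations. This gives an approximate Gaussian integration by parts formula with one error term.
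\item[(2)] The number of cylinders near a location has bounded mean, so with probability bounded away from zero there is nothing to delete. Hence the law of the reduced functional is at most a constant times the law of the original one. This allows the same formula to be used for smoothed indicator functions.
\item[(3)] For cylinders, the error term is evaluated by Fubini's theorem.
\end{itemize}
No variance of an auxiliary random variable has to be estimated, and for this reason fourth moments never occur.

Several ingredients are known. Step (1) is a Poisson version of the decomposition of Barbour, Karo\'nski and Ruci\'nski \cite{BKR}; see also \cite{CS} for local dependence. Bounding the Kolmogorov distance by a small multiple of itself, after smoothing, follows the recursive arguments of \cite{Bol,Rai,CRX}. The paper \cite{CRX} treats random measures without Malliavin calculus, but its bound contains variance terms that call for fourth moments. The division into half-open cubes and the inclusion--exclusion estimate on each cube come from \cite[Section 9.2]{SW} and \cite{HLS}, and are used in \cite{BST} too. The contribution of this paper is step (2), including the treatment of unbounded local contributions in Lemmas \ref{lem:osc} and \ref{lem:conc}, and the resulting Proposition \ref{prop:general}.

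\bigskip

Section \ref{sec:background} lists the standard facts we quote, and Section \ref{sec:results} states the results. The central limit theorems are proved in Sections \ref{sec:general} and \ref{sec:cyl}. Section \ref{sec:variance}, which is not needed for them, treats the asymptotic variance. No result of \cite{BST} is used. Theorem numbers from \cite{BST} refer to the arXiv version.

\section{Background material}\label{sec:background}

\subsection{Frequently used notation}

We write $\sL^k$ for Lebesgue measure on $\RR^k$, and $\dint x$ for integration with respect to it. The symbols $\cC(\RR^k)$, $\cK(\RR^k)$ and $\cR(\RR^k)$ stand for the compact sets, the compact convex sets and the finite unions of compact convex sets. For a closed set $K$ and $\rho\ge0$, the set $K^\rho$ consists of the points of the ambient space within distance $\rho$ of $K$. The letter $C$ denotes finite constants that may change from line to line.

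\subsection{Poisson processes}

Let $\eta$ be a Poisson process with $\sigma$-finite intensity measure $\mu$ on a Borel space $\XX$, viewed as a counting measure. Its restrictions to a measurable set $A$ and to $\XX\setminus A$ are denoted by $\eta_A$ and $\eta^A$, respectively. They are independent. If $\mu(A)<\infty$, then $\EE[q^{\eta(A)}]=e^{(q-1)\mu(A)}$ for $q\ge1$. Moreover, every measurable $G\geq0$ satisfies $\EE[G(\eta)]\ge\EE[G(\eta^A)\one\{\eta(A)=0\}]$, and therefore
\begin{equation}\label{eq:dom}
\EE[G(\eta^A)]\le e^{\mu(A)}\,\EE[G(\eta)].
\end{equation}
The \textbf{Mecke formula} \cite[Theorem 4.1]{LP} says that, for measurable $G\ge0$,
\[
\EE\int G(z,\eta)\,\eta(\dint z)=\int\EE[G(z,\eta+\delta_z)]\,\mu(\dint z).
\]
In Section \ref{sec:variance} only, we also use the \textbf{Fock space representation} \cite[Theorem 18.6]{LP}. With $\sfD_zG(\eta):=G(\eta+\delta_z)-G(\eta)$, it states that for square integrable $G(\eta)$,
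\begin{equation}\label{eq:fock}
\var(G(\eta))=\sum_{k=1}^\infty\frac1{k!}\int\big(\EE[\sfD_{z_1}\cdots\sfD_{z_k}G(\eta)]\big)^2\,\mu^k(\dint(z_1,\ldots,z_k)).
\end{equation}

\subsection{Probability metrics and Stein's equation}

Let $N$ be a standard Gaussian random variable with distribution function $\Phi$, and let $N_\Sigma$ be a centred Gaussian vector with covariance matrix $\Sigma$. The distances $d_W$, $d_K$ and $d_3$ between $F$ and $G$ are the suprema of $|\EE[h(F)]-\EE[h(G)]|$ over the following test functions:
\begin{itemize}
\item[-] for $d_W$, the $1$-Lipschitz functions on $\RR$;
\item[-] for $d_K$, the indicators of the half-lines $(-\infty,y]$;
\item[-] for $d_3$, the $C^3$-functions on $\RR^d$ whose partial derivatives of orders two and three are bounded in absolute value by one.
\end{itemize}
Each distance controls convergence in distribution. The next facts are \cite[Lemmas 2.3 and 2.4]{CGS}.

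\begin{proposition}[Stein's equation]\label{prop:stein}
\begin{itemize}
\item[(i)] For each $1$-Lipschitz $h$ there is a $C^1$-function $f$ with $f'(w)-wf(w)=h(w)-\EE[h(N)]$, such that $|f'|\le1$ and $f'$ is $2$-Lipschitz.
\item[(ii)] For each $y\in\RR$ there is a Lipschitz function $f_y$ with
\[
f_y'(w)-wf_y(w)=\one\{w\le y\}-\Phi(y),
\]
where the equation defines $f_y'(y)$. One has $|f_y|\le1$ and $|f_y'|\le1$, and $w\mapsto wf_y(w)$ is increasing with values in $[-1,1]$. In particular, $f_y'$ has total variation at most $3$.
\end{itemize}
\end{proposition}

\section{Main results}\label{sec:results}

\subsection{Central limit theorem for the volume}

Fix integers $0\le m<n$. As in \cite{BST}, let $\SO_{n,m}$ be a measurable set of rotations that contains, for each $m$-dimensional linear subspace of $\RR^n$, exactly one rotation taking $\{0\}\times\RR^m$ to it. Let $(\Theta,\Xi)$ be a random element of $\MM_{n,m}:=\SO_{n,m}\times\cC(\RR^{n-m})$ with distribution $\QQ$, and let $\gamma\in(0,\infty)$. A \textbf{Poisson cylinder process} is a Poisson process $\eta$ on $\RR^{n-m}\times\MM_{n,m}$ with intensity measure $\mu=\gamma\sL^{n-m}\otimes\QQ$. Its \textbf{union set} is
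\[
Z:=\bigcup_{z\in\eta}Z(z),\qquad\text{where}\quad Z(x,\theta,X):=\theta\big((X+x)\times\RR^m\big).
\]
We keep the standing assumption of \cite{BST} that
\begin{equation}\label{eq:standing}
\EE[\sL^{n-m}(\Xi^\rho)]<\infty\quad\text{for some }\rho>0.
\end{equation}
Covering a large ball by small ones shows that \eqref{eq:standing} then holds for all $\rho>0$. Put $m_a:=\EE[\sL^{n-m}(\Xi)^a]$ and $W_r:=rW$. For a random variable $G$ with finite positive variance let
\[
\widehat G:=\frac{G-\EE[G]}{\sqrt{\var(G)}},\qquad \Delta(G):=d_W(\widehat G,N)+d_K(\widehat G,N).
\]

\begin{theorem}[CLT for the volume]\label{thm:volume}
Let $W\in\cC(\RR^n)$ with $\sL^n(W)>0$, and suppose that $0<m_2<\infty$.
\begin{itemize}
\item[(i)] One has $\Delta(\sL^n(Z\cap W_r))\to0$ as $r\to\infty$.
\item[(ii)] If $m_3<\infty$, there are $C,r_0<\infty$ such that $\Delta(\sL^n(Z\cap W_r))\le C\,r^{-\frac{n-m}2}$ for all $r\ge r_0$.
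\end{itemize}
The constant $C$ depends only on $n$, $m$, $\gamma$, $\sL^n(W)$, $\diam(W)$, $m_1$, $m_2$ and $m_3$.
\end{theorem}

Part (ii) contains \cite[Theorem 3.3]{BST}, where $W$ is assumed to contain a ball and the Kolmogorov bound requires $m_4<\infty$. The earlier Kolmogorov bound in \cite{HS09} requires an exponential moment. Asymptotic normality under $m_2<\infty$ goes back to \cite{HS13}.

\subsection{Central limit theorems for geometric functionals}

In this subsection and the next, $\Xi$ is almost surely convex and $W\in\cK(\RR^n)$. A measurable map $\varphi:\cR(\RR^n)\to\RR$ is a \textbf{geometric functional} if it is translation invariant, if $\varphi(\varnothing)=0$ and $\varphi(K\cup L)+\varphi(K\cap L)=\varphi(K)+\varphi(L)$ for all $K,L\in\cR(\RR^n)$, and if
\[
M(\varphi):=\sup\{|\varphi(K)|:K\in\cK(\RR^n),\ K\subseteq[0,1]^n\}<\infty.
\]
The intrinsic volumes $V_0,\ldots,V_n$ are examples. Put
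\[
v(\varphi,W):=\liminf_{r\to\infty}r^{-(n+m)}\var(\varphi(Z\cap W_r)).
\]
For $p\ge2$ we consider the moment condition
\begin{equation}
\EE[V_j(\Xi)^p]<\infty\quad\text{for all }j\in\{1,\ldots,n-m\}.\tag{$\mathrm M_p$}
\end{equation}
By Steiner's formula, it is equivalent to $\EE[\sL^{n-m}(\Xi^{\sqrt n})^p]<\infty$.

\begin{theorem}[CLT for geometric functionals]\label{thm:geometric}
Let $\varphi$ be a geometric functional such that $v(\varphi,W)>0$.
\begin{itemize}
\item[(i)] Under $(\mathrm M_2)$ one has $\Delta(\varphi(Z\cap W_r))\to0$ as $r\to\infty$. In particular, the standardised functional converges in distribution to $N$.
\item[(ii)] Under $(\mathrm M_3)$ there are $C,r_0<\infty$ such that $\Delta(\varphi(Z\cap W_r))\le C\,r^{-\frac{n-m}2}$ for all $r\ge r_0$.
\end{itemize}
The constant $C$ depends only on $n$, $m$, $\gamma$, $M(\varphi)$, $v(\varphi,W)$, $\sL^n(W^{\sqrt n})$, $\diam(W)$ and the second and third moments of the $V_j(\Xi)$.
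\end{theorem}

This contains all three parts of \cite[Theorem 3.5]{BST}. There the Kolmogorov bound is proved under $(\mathrm M_4)$. We are not aware of an earlier proof under $(\mathrm M_3)$, even for $m=0$. The multivariate version \cite[Theorem 3.7]{BST} comes from the same argument.

\begin{theorem}[Multivariate CLT]\label{thm:multi}
Let $\varphi^{(1)},\ldots,\varphi^{(d)}$ be geometric functionals. Let $\Sigma_r$ be the covariance matrix of
\[
\bF_r:=r^{-\frac{n+m}2}\big(\varphi^{(i)}(Z\cap W_r)-\EE[\varphi^{(i)}(Z\cap W_r)]\big)_{i=1}^d.
\]
\begin{itemize}
\item[(i)] Under $(\mathrm M_2)$ one has $d_3(\bF_r,N_{\Sigma_r})\to0$ as $r\to\infty$. Hence, if $\Sigma_r\to\Sigma$, then $\bF_r$ converges in distribution to $N_\Sigma$.
\item[(ii)] Under $(\mathrm M_3)$ one has $d_3(\bF_r,N_{\Sigma_r})\le C\,r^{-\frac{n-m}2}$ for all $r\ge1$.
\end{itemize}
The constant $C$ depends only on $n$, $m$, $d$, $\gamma$, $W$, the $M(\varphi^{(i)})$ and the second and third moments of the $V_j(\Xi)$.
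\end{theorem}

\begin{remark}\label{rem:omega}
All three theorems are proved in the following sharper form. Let $Y=\sL^{n-m}(\Xi)$ in Theorem \ref{thm:volume}, and $Y=\sL^{n-m}(\Xi^{\sqrt n})$ in the other two. If $\EE[Y^2]<\infty$, then the distance in question is at most a constant times
\begin{equation}\label{eq:omega}
\omega_r:=\tau_r+\EE\big[Y^2\min\{1,\tau_rY\}\big],\qquad\text{where}\quad\tau_r:=r^{-\frac{n-m}2}.
\end{equation}
Dominated convergence gives $\omega_r\to0$, which yields the parts (i). The inequality $\omega_r\le(1+\EE[Y^3])\tau_r$ yields the parts (ii). Likewise, a finite moment of order $2+\alpha$ with $0<\alpha<1$ gives the rate $\tau_r^\alpha$.
\end{remark}

\subsection{Variance asymptotics for geometric functionals}

Let $m\ge1$. For $K\in\cR(\RR^n)$, $X\in\cR(\RR^{n-m})$ and $\theta\in\SO_{n,m}$ define
\begin{align*}
\psi(K)&:=\varphi(K)-\EE[\varphi(Z\cap K)],\\
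\overline\psi(\theta,X)&:=\psi\big(\theta(X\times[0,1]^m)\big)-\psi\big(\theta(X\times([0,1]^m\setminus[0,1)^m))\big),\\
T(W,\theta)&:=\int_{\RR^{n-m}}\sL^m\big(W\cap\theta(\{y\}\times\RR^m)\big)^2\,\dint y.
\end{align*}

\begin{theorem}\label{thm:variance}
Let $\varphi$ be a geometric functional and assume $(\mathrm M_2)$. Then, as $r\to\infty$, the quantity $r^{-(n+m)}\var(\varphi(Z\cap W_r))$ converges to the finite limit
\begin{align*}
v(\varphi,W)=\sum_{k=1}^\infty\frac{\gamma^k}{k!}&\int_{\MM_{n,m}^k}\one\{\theta_1=\ldots=\theta_k\}\,T(W,\theta_1)\\
&\times\int_{(\RR^{n-m})^{k-1}}\overline\psi\Big(\theta_1,X_1\cap\bigcap_{j=2}^k(x_j+X_j)\Big)^2\dint x_2\ldots\dint x_k\;\QQ^k\big(\dint(\theta_j,X_j)_{j=1}^k\big).
\end{align*}
For $k=1$ the inner integral is to be read as $\overline\psi(\theta_1,X_1)^2$.
\end{theorem}

For $k\ge2$, the event $\theta_1=\ldots=\theta_k$ forces the common value to be an atom of the law of $\Theta$, up to a null set. So this is \cite[Theorem 3.10]{BST}. We do not revisit the explicit evaluations of the formula or the positivity criterion given there.

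\section{Proofs I: Normal approximation by deleting points}\label{sec:general}

\subsection{A general bound}

In this section $\eta$ is a Poisson process with finite intensity measure $\mu$ on a Borel space $\XX$, and $(\TT,\nu)$ is a finite measure space. For each $t\in\TT$ we are given a set $A_t\subseteq\XX$ and an $\RR^d$-valued function $\xi_t$ of finite counting measures $\chi$ on $\XX$. We assume that $\one\{z\in A_t\}$ and $\xi_t(\chi)$ are jointly measurable, and that for some $\lambda<\infty$,
\begin{equation}\label{eq:ass}
\mu(A_t)\le\lambda,\qquad\xi_t(\chi)=\xi_t(\chi_{A_t}),\qquad\|\xi_t(\chi)\|\le2^{\chi(A_t)}.
\end{equation}
Put
\[
F(\chi):=\int_\TT\big(\xi_t(\chi)-\EE[\xi_t(\eta)]\big)\,\nu(\dint t),\qquad F:=F(\eta).
\]
All moments of $F$ are finite; let $\Sigma$ be its covariance matrix. The size $S(z)$ of a point $z\in\XX$ and our error term $\varepsilon$ are defined by
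\[
S(z):=\nu(\{t:z\in A_t\}),\qquad b:=\sup_{t\in\TT}\int_{A_t}S\,\dint\mu,\qquad
\varepsilon:=b+\int_\XX S^2\big(\min\{1,S\}+b\big)\,\dint\mu.
\]
Constants in this section depend only on $d$ and $\lambda$.

\begin{proposition}\label{prop:general}
One has $d_3(F,N_\Sigma)\le C\varepsilon$. If $d=1$ and $\var(F)=1$, then also $d_W(F,N)\le C\varepsilon$ and $d_K(F,N)\le C\varepsilon$.
\end{proposition}

\subsection{Preparations}

Call $A$ a \textbf{patch} if $A=A_t\cup A_u$ for some $t,u\in\TT$, possibly equal. Then $\mu(A)\le2\lambda$. For a patch $A$ put $F^A:=F(\eta^A)$ and
\[
\pi_A(\dint v):=2^{\eta(A)+1}\eta(A\cap A_v)\,\nu(\dint v),\qquad
\Lambda_A:=\pi_A(\TT),\qquad
R_A:=\int_\TT2^{\eta^A(A_v)}\,\pi_A(\dint v).
\]
The measure $\pi_A$ is determined by $\eta_A$, while $F^A$ and the integrand of $R_A$ are independent of $\eta_A$. Hence
\begin{equation}\label{eq:R}
\Lambda_A\le R_A\qquad\text{and}\qquad\EE[R_A\mid\eta_A]\le e^\lambda\Lambda_A.
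\end{equation}
Since $\Lambda_A=2^{\eta(A)+1}\int_AS\,\dint\eta$, the Mecke formula gives
\begin{equation}\label{eq:Lambda}
\EE[4^{\eta(A)}\Lambda_A]=2\,\EE\Big[8^{\eta(A)}\int_AS\,\dint\eta\Big]=16\,\EE[8^{\eta(A)}]\int_AS\,\dint\mu\le Cb.
\end{equation}

The quantity $R_A$ bounds the effect of the points in $A$. Indeed, let $\eta^A\le\chi\le\eta$. Then $\xi_v(\chi)$ and $\xi_v(\eta^A)$ agree unless $\eta(A\cap A_v)\ge1$, and both have norm at most $2^{\eta(A)}2^{\eta^A(A_v)}$. Thus
\begin{equation}\label{eq:move}
\|F(\chi)-F^A\|\le R_A\qquad\text{whenever }\eta^A\le\chi\le\eta.
\end{equation}
Accordingly, for a continuous function $g$ on $\RR^d$ we consider the oscillation
\[
O_A(g):=\sup_{\|s\|\le R_A}\|g(F^A+s)-g(F^A)\|.
\]

\begin{lemma}[Integration by parts]\label{lem:ibp}
Let $f:\RR^d\to\RR$ be a $C^1$-function with bounded gradient. Suppose that $\beta\ge0$ satisfies
\begin{equation}\label{eq:beta}
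\EE[O_A(\nabla f)\mid\eta_A]\le\beta\min\{1,\Lambda_A\}\qquad\text{for every patch }A.
\end{equation}
Then $\big\|\EE[Ff(F)]-\Sigma\,\EE[\nabla f(F)]\big\|\le C\beta\varepsilon$.
\end{lemma}

\begin{proof}
The vector $\overline\xi_t:=\xi_t(\eta)-\EE[\xi_t(\eta)]$ is centred and independent of $F^{A_t}$, so that
\[
\EE[Ff(F)]=\int\EE\big[\overline\xi_t\,(f(F)-f(F^{A_t}))\big]\,\nu(\dint t).
\]
Let $U$ be uniform on $[0,1]$ and independent of $\eta$. Put
\[
G_t:=UF+(1-U)F^{A_t},\qquad H_{tu}:=\overline\xi_t\,\big(\xi_u(\eta)-\xi_u(\eta^{A_t})\big)^\top.
\]
By the fundamental theorem of calculus,
\[
\EE[Ff(F)]=\iint\EE[H_{tu}\nabla f(G_t)]\,\nu(\dint t)\,\nu(\dint u).
\]
Taking $f$ linear in this identity shows that $\Sigma=\iint\EE[H_{tu}]\,\nu(\dint t)\,\nu(\dint u)$. It therefore suffices to estimate
\[
e_{tu}:=\EE[H_{tu}\nabla f(G_t)]-\EE[H_{tu}]\,\EE[\nabla f(F)].
\]
Let $A=A_t\cup A_u$. The matrix $H_{tu}$ is determined by $\eta_A$, and hence is independent of $F^A$. So
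\[
e_{tu}=\EE\big[H_{tu}\big(\nabla f(G_t)-\nabla f(F^A)\big)\big]+\EE[H_{tu}]\,\EE\big[\nabla f(F^A)-\nabla f(F)\big].
\]
By \eqref{eq:move}, the points $F$ and $F^{A_t}$, and thus also $G_t$, lie within distance $R_A$ of $F^A$. Conditioning on $\eta_A$ and using \eqref{eq:beta}, we get
\[
\|e_{tu}\|\le\beta\,\EE\big[\|H_{tu}\|\min\{1,\Lambda_A\}\big]+\beta\,\EE[\|H_{tu}\|]\,\EE[\Lambda_A].
\]
By \eqref{eq:ass} we have $\|H_{tu}\|\le C\,4^{\eta(A)}\eta(A_t\cap A_u)$. The Mecke formula and \eqref{eq:Lambda} therefore bound the second term by $C\beta b\,\mu(A_t\cap A_u)$. Again by the Mecke formula, the first term is at most
\begin{align*}
&C\beta\,\EE\Big[8^{\eta(A)}\eta(A_t\cap A_u)\min\Big\{1,\int_AS\,\dint\eta\Big\}\Big]\\
&\qquad\le C\beta\int_{A_t\cap A_u}\EE\Big[8^{\eta(A)}\Big(\min\{1,S(z)\}+\int_AS\,\dint\eta\Big)\Big]\,\mu(\dint z).
\end{align*}
With \eqref{eq:Lambda} this gives $\|e_{tu}\|\le C\beta\int_{A_t\cap A_u}(\min\{1,S\}+b)\,\dint\mu$. Now integrate over $t$ and $u$, using that $\iint\one\{z\in A_t\cap A_u\}\,\nu(\dint t)\,\nu(\dint u)=S(z)^2$.
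\end{proof}

\subsection{Proof of Proposition \ref{prop:general}: Wasserstein and $d_3$ bounds}

Suppose that $\nabla f$ is bounded by $C$ and $C$-Lipschitz. Then $O_A(\nabla f)\le C\min\{1,R_A\}$, so by \eqref{eq:R} condition \eqref{eq:beta} holds with a constant $\beta$. The bound for $d_W$ now follows from Lemma \ref{lem:ibp} and Proposition \ref{prop:stein} (i).

For $d_3$ we use the standard Gaussian interpolation. Let $h$ be a test function for $d_3$, and let $N_\Sigma$ be independent of $F$. For $0<s<1$ put $f_{i,s}(w):=s^{-1/2}\,\EE[(\partial_ih)(\sqrt s\,w+\sqrt{1-s}\,N_\Sigma)]$. Differentiation and Gaussian integration by parts give
\[
\frac{\dint}{\dint s}\,\EE\big[h(\sqrt s\,F+\sqrt{1-s}\,N_\Sigma)\big]=\frac12\sum_{i=1}^d\Big(\EE[Ff_{i,s}(F)]-\Sigma\,\EE[\nabla f_{i,s}(F)]\Big)_i.
\]
The gradients $\nabla f_{i,s}$ are bounded by $d$ and $d$-Lipschitz. By Lemma \ref{lem:ibp} the derivative is at most $C\varepsilon$ in absolute value, and we integrate over $s$.\qed

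\subsection{Proof of Proposition \ref{prop:general}: Kolmogorov bound}

Let $d=1$, $\var(F)=1$ and $D:=d_K(F,N)$. For $\delta>0$ and a function $g$ of bounded variation put $g_\delta(w):=\delta^{-1}\int_0^\delta g(w+s)\,\dint s$. To verify \eqref{eq:beta} for such smoothed functions we use the weighted concentration
\[
B:=\frac1\delta\sup_{v\in\TT,\,x\in\RR}\EE\big[4^{\eta(A_v)}\one\{x-\delta\le F\le x\}\big],
\]
which is finite since $B\le e^{3\lambda}/\delta$.

\begin{lemma}\label{lem:osc}
If $g$ has total variation at most $3$, then $\EE[O_A(g_\delta)\mid\eta_A]\le CB\Lambda_A$ for every patch $A$.
\end{lemma}

\begin{proof}
The function $g_\delta$ is Lipschitz. Writing $|\dint g|$ for the variation measure of $g$, we may choose a version of its derivative with $|g_\delta'(w)|\le\delta^{-1}\int\one\{x-\delta\le w\le x\}\,|\dint g|(x)$ for all $w$. By \eqref{eq:dom} and the definition of $B$, for all $v\in\TT$ and $s\in\RR$,
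\begin{equation}\label{eq:density}
\EE\big[4^{\eta^A(A_v)}|g_\delta'(F^A+s)|\big]\le e^{2\lambda}\,\EE\big[4^{\eta(A_v)}|g_\delta'(F+s)|\big]\le3e^{2\lambda}B.
\end{equation}
If $\Lambda_A=0$, then $R_A=0$ and there is nothing to prove. Otherwise, $R_A\ge\Lambda_A$ and the Cauchy--Schwarz inequality give
\[
\one\{|s|\le R_A\}\le\min\Big\{1,\frac{\Lambda_A^2}{s^2}\Big\}\frac{R_A^2}{\Lambda_A^2}
\le\min\Big\{1,\frac{\Lambda_A^2}{s^2}\Big\}\frac1{\Lambda_A}\int4^{\eta^A(A_v)}\,\pi_A(\dint v).
\]
Insert this into $O_A(g_\delta)\le\int\one\{|s|\le R_A\}\,|g_\delta'(F^A+s)|\,\dint s$ and condition on $\eta_A$. This fixes $\pi_A$ and $\Lambda_A$ and leaves the law of $\eta^A$ unchanged. So \eqref{eq:density} yields
\[
\EE[O_A(g_\delta)\mid\eta_A]\le3e^{2\lambda}B\int_\RR\min\Big\{1,\frac{\Lambda_A^2}{s^2}\Big\}\,\dint s=12e^{2\lambda}B\Lambda_A.\qedhere
\]
\end{proof}

The same lemma also removes the weight from $B$.

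\begin{lemma}\label{lem:conc}
There is a constant $C_0$ such that $B\le C(1+D/\delta)$ whenever $\delta\ge C_0b$.
\end{lemma}

\begin{proof}
Fix $v$ and $x$. Let $A=A_v$, and let $g$ be the indicator of $[x-\delta,x+\delta]$. Then $0\le g_\delta\le1$, and $g_\delta$ equals one on $[x-\delta,x]$ and vanishes outside $[x-2\delta,x+\delta]$. In particular, $\EE[g_\delta(F)]\le3\delta+2D$. By \eqref{eq:move},
\[
\EE\big[4^{\eta(A)}\one\{x-\delta\le F\le x\}\big]\le\EE\big[4^{\eta(A)}g_\delta(F^A)\big]+\EE\big[4^{\eta(A)}O_A(g_\delta)\big].
\]
By independence and \eqref{eq:dom}, the first term is at most $e^{4\lambda}(3\delta+2D)$. By Lemma \ref{lem:osc} and \eqref{eq:Lambda}, the second is at most $CbB$. Taking the supremum gives $\delta B\le C(\delta+D)+CbB$. For $\delta\ge2Cb$ the last term can be absorbed into the left-hand side.
\end{proof}

Now let $y\in\RR$ and $f:=(f_y)_\delta$, with $f_y$ from Proposition \ref{prop:stein} (ii). Then $f'=(f_y')_\delta$ and $O_A(f')\le2$. By Lemma \ref{lem:osc}, condition \eqref{eq:beta} holds with $\beta=C(1+B)$. If $U$ is uniform on $[0,1]$ and independent of $F$, Stein's equation at the point $F+\delta U$ gives
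\[
\EE[f'(F)-Ff(F)]=\PP(F+\delta U\le y)-\Phi(y)+\EE[\delta Uf_y(F+\delta U)].
\]
Hence, by Lemma \ref{lem:ibp},
\[
|\PP(F+\delta U\le y)-\Phi(y)|\le\delta+C(1+B)\varepsilon\qquad\text{for all }y\in\RR.
\]
Moreover, $\PP(F+\delta U\le y)\le\PP(F\le y)\le\PP(F+\delta U\le y+\delta)$. Together with Lemma \ref{lem:conc} this shows that, for some constant $C_1$,
\[
D\le2\delta+C_1\varepsilon\,(1+D/\delta)\qquad\text{whenever }\delta\ge C_0b.
\]
Recall that $b\le\varepsilon$. For every $\delta>\max\{C_0,2C_1\}\,\varepsilon$ we thus obtain $D\le\frac52\delta+\frac12D$, that is, $D\le5\delta$. Therefore $D\le C\varepsilon$.\qed

\section{Proofs II: Central limit theorems for cylinder processes}\label{sec:cyl}

\subsection{Preparations}

Let $\Pi:\RR^n\to\RR^{n-m}$ be the projection onto the first $n-m$ coordinates. A point $t$ lies in $Z(x,\theta,X)$ exactly when $x\in\Pi(\theta^\top t)-X$, and this set of $x$ has measure $\sL^{n-m}(X)$. By Fubini's theorem, every $K\in\cC(\RR^n)$ satisfies
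\begin{equation}\label{eq:fubini}
\begin{split}
\int_{\RR^{n-m}}\sL^n(Z(x,\theta,X)\cap K)\,\dint x&=\sL^{n-m}(X)\,\sL^n(K),\\
\sL^n(Z(x,\theta,X)\cap K)&\le\sL^{n-m}(X)\diam(K)^m.
\end{split}
\end{equation}
We shall apply Proposition \ref{prop:general} with $r\ge1$, with $\rho=0$ or $\rho=\sqrt n$, and with
\begin{equation}\label{eq:choice}
\TT:=(W_r)^\rho,\qquad\nu:=a\,\sL^n|_\TT,\qquad A_t:=\{(x,\theta,X):t\in Z(x,\theta,X^\rho)\},
\end{equation}
where $a>0$ is a normalising factor. Put $Y:=\sL^{n-m}(\Xi^\rho)$, so that $\mu(A_t)=\gamma\EE[Y]=:\lambda$. Only the points of $\eta$ in $\XX:=\bigcup_{t\in\TT}A_t$ will matter. If $\TT$ lies in the centred ball of radius $s$, then $\mu(\XX)\le\gamma\EE[\sL^{n-m}(\Xi^{\rho+s})]$, which is finite by \eqref{eq:standing}.

\begin{lemma}\label{lem:eps}
If $\EE[Y^2]<\infty$ and $a\le a_0r^{-(n+m)/2}$, then $\varepsilon\le C\omega_r$, with $\omega_r$ as in \eqref{eq:omega}. The constant depends only on $m$, $\gamma$, $a_0$, $\sL^n(W^\rho)$, $\diam(W^\rho)$ and $\EE[Y^2]$.
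\end{lemma}

\begin{proof}
We have $S(x,\theta,X)=a\,\sL^n(Z(x,\theta,X^\rho)\cap\TT)$ and $\TT\subseteq rW^\rho$. So \eqref{eq:fubini} gives
\[
S(x,\theta,X)\le C\tau_r\,\sL^{n-m}(X^\rho),\qquad\int S(x,\theta,X)\,\dint x\le C\tau_r^{-1}\sL^{n-m}(X^\rho).
\]
The first inequality implies $b\le C\tau_r\EE[Y^2]$. Both together imply
\[
\int S^2\big(\min\{1,S\}+b\big)\,\dint\mu\le C\,\EE\big[Y^2\big(\min\{1,\tau_rY\}+b\big)\big].\qedhere
\]
\end{proof}

Next we localise a geometric functional $\varphi$. For $J\subseteq\{1,\ldots,n\}$ let $Q_J$ be the face of $[0,1]^n$ on which the coordinates in $J$ equal one. For $t\in\RR^n$ and a set $K$ with $K\cap(t+[0,1]^n)\in\cR(\RR^n)$, put
\[
\varphi_t(K):=\sum_J(-1)^{|J|}\varphi\big(K\cap(t+Q_J)\big).
\]
This is the value of $\varphi$ on the part of $K$ in the half-open cube $t+[0,1)^n$.

\begin{lemma}\label{lem:local}
\begin{itemize}
\item[(i)] If $K$ is a union of closed convex sets, at most $\ell$ of which meet $t+[0,1]^n$, then $|\varphi_t(K)|\le2^n(2^\ell-1)M(\varphi)$. In particular, $\varphi_t(K)=0$ for $t\notin K^{\sqrt n}$.
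\item[(ii)] For $K\in\cR(\RR^n)$ one has $\varphi(K)=\int_{\RR^n}\varphi_t(K)\,\dint t$.
\end{itemize}
\end{lemma}

\begin{proof}
By inclusion--exclusion, $\varphi(K\cap(t+Q_J))$ is a signed sum of at most $2^\ell-1$ values of $\varphi$ on convex subsets of a unit cube. This proves (i). For (ii), additivity gives, for each coordinate $i$ and each $c\in\RR$, the telescoping sum
\[
\varphi(K)=\sum_{k\in c+\ZZ}\Big(\varphi\big(K\cap\{k\le x_i\le k+1\}\big)-\varphi\big(K\cap\{x_i=k+1\}\big)\Big).
\]
Applying it for $i=1,\ldots,n$ in turn shows that $\varphi(K)=\sum_{t\in s+\ZZ^n}\varphi_t(K)$ for every $s\in\RR^n$. Now integrate over $s\in[0,1)^n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:volume}}

Take $\rho=0$ and $\xi_t(\chi):=\one\{\chi(A_t)\ge1\}$. Then \eqref{eq:ass} holds with $\lambda=\gamma m_1$, and $\sL^n(Z\cap W_r)=\int_\TT\xi_t(\eta)\,\dint t$. Denote the variance of this volume by $\sigma_r^2$.

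We first bound $\sigma_r^2$ from below; compare \cite[Lemma 1]{HS09}. The covariance of $\xi_t(\eta)$ and $\xi_u(\eta)$ equals $e^{-2\lambda}(e^{\mu(A_t\cap A_u)}-1)$, which is at least $e^{-2\lambda}\mu(A_t\cap A_u)$. Hence
\[
\sigma_r^2\ge e^{-2\lambda}\int\sL^n(Z(z)\cap W_r)^2\,\mu(\dint z).
\]
For fixed $(\theta,X)$, the integrand vanishes for $x$ outside $\Pi(\theta^\top W_r)-X$, a set contained in a cube of side $r\diam(W)+\diam(X)$. The Cauchy--Schwarz inequality in $x$ and \eqref{eq:fubini} give
\[
\sigma_r^2\ge\gamma e^{-2\lambda}\,\EE\bigg[\frac{r^{2n}\sL^n(W)^2\,Y^2}{(r\diam(W)+\diam(\Xi))^{n-m}}\bigg].
\]
By Fatou's lemma,
\[
\liminf_{r\to\infty}r^{-(n+m)}\sigma_r^2\ge\gamma e^{-2\lambda}m_2\,\sL^n(W)^2\diam(W)^{-(n-m)}=:c>0.
\]
Choose $r_0\ge1$ such that $\sigma_r^2\ge\frac c2r^{n+m}$ for $r\ge r_0$, and take $a=1/\sigma_r$ in \eqref{eq:choice}. Then $F$ is the standardised volume. Proposition \ref{prop:general} and Lemma \ref{lem:eps} give $\Delta(\sL^n(Z\cap W_r))\le C\omega_r$, and Remark \ref{rem:omega} completes the proof.\qed

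\subsection{Proof of Theorems \ref{thm:geometric} and \ref{thm:multi}}

Take $\rho=\sqrt n$ and $M:=2^n(1+\sum_iM(\varphi^{(i)}))$. For a finite configuration $\chi$ put
\[
\xi_t(\chi):=\frac1M\bigg(\varphi^{(i)}_t\Big(W_r\cap\bigcup_{z\in\chi}Z(z)\Big)\bigg)_{i=1}^d.
\]
If $Z(z)$ meets $t+[0,1]^n$, then $z\in A_t$. So \eqref{eq:ass} holds by Lemma \ref{lem:local} (i). By Lemma \ref{lem:local} (ii),
\[
M\int_\TT\xi_t(\eta)\,\dint t=\big(\varphi^{(i)}(Z\cap W_r)\big)_{i=1}^d.
\]
With $a=Mr^{-(n+m)/2}$ we have $F=\bF_r$. Proposition \ref{prop:general} and Lemma \ref{lem:eps} then give $d_3(\bF_r,N_{\Sigma_r})\le C\omega_r$ for all $r\ge1$.

For Theorem \ref{thm:geometric}, let $d=1$ and $\sigma_r^2:=\var(\varphi(Z\cap W_r))$. Choose $r_0\ge1$ such that $\sigma_r^2\ge\frac12\min\{1,v(\varphi,W)\}\,r^{n+m}$ for $r\ge r_0$, and take $a=M/\sigma_r$. The same two results give $\Delta(\varphi(Z\cap W_r))\le C\omega_r$. Both theorems now follow from Remark \ref{rem:omega}.\qed

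\section{Proofs III: Variance asymptotics for geometric functionals}\label{sec:variance}

As in \cite{BST}, we start from \eqref{eq:fock}. Lemma \ref{lem:local} then lets us treat all its terms, with or without atoms, by one change of variables.

\begin{proof}[Proof of Theorem \ref{thm:variance}]
Let $\rho=\sqrt n$ and $Y=\sL^{n-m}(\Xi^\rho)$. By Lemma \ref{lem:local}, $\psi$ is well defined and $|\psi(K)|\le C\sL^n(K^\rho)$ for convex $K$. It is additive, and it is translation invariant because $Z$ is stationary. So $\psi\circ\theta$ is a geometric functional for every rotation $\theta$, with $M(\psi\circ\theta)\le C$.

Additivity gives $\sfD_z\varphi(Z\cap L)=\varphi(Z(z)\cap L)-\varphi(Z\cap Z(z)\cap L)$ for $L\in\cR(\RR^n)$. Iterating, we find
\[
\EE[\sfD_{z_1}\cdots\sfD_{z_k}\varphi(Z\cap W_r)]=(-1)^{k-1}\psi(K\cap W_r),\qquad K:=\bigcap_{j=1}^kZ(z_j).
\]
Write $z_j=(x_j,\theta_j,X_j)$. By \eqref{eq:fock},
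\begin{equation}\label{eq:series}
\frac{\var(\varphi(Z\cap W_r))}{r^{n+m}}=\sum_{k=1}^\infty\frac{\gamma^k}{k!}\int I_r\,\dint\QQ^k,\qquad
I_r:=\frac1{r^{n+m}}\int\psi(K\cap W_r)^2\,\dint x_1\ldots\dint x_k.
\end{equation}
Fix $k$ and the marks $(\theta_j,X_j)$. Replacing $\psi$, $W$ and $\theta_j$ by $\psi\circ\theta_1$, $\theta_1^\top W$ and $\theta_1^\top\theta_j$, we may assume that $\theta_1$ is the identity.

By Lemma \ref{lem:local} (ii), $\psi(K\cap W_r)^2=\iint\psi_t(K\cap W_r)\,\psi_u(K\cap W_r)\,\dint t\,\dint u$. Substitute $t=rs$ and $u=t+(y,rw)$, with $y\in\RR^{n-m}$ and $w\in\RR^m$. The Jacobian is $r^{n+m}$. Then translate all sets by $-t$, which for $K$ amounts to shifting the variables $x_j$. This gives
\begin{equation}\label{eq:Ir}
I_r=\int\psi_0\big(K\cap r(W-s)\big)\;\psi_{(y,rw)}\big(K\cap r(W-s)\big)\;\dint s\,\dint w\,\dint y\,\dint x_1\ldots\dint x_k.
\end{equation}
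For $r\ge1$, Lemma \ref{lem:local} (i) shows that the integrand is bounded by $C$ and vanishes unless
\[
s\in W^\rho,\qquad\|w\|\le\diam(W^\rho),\qquad y\in x_1+X_1^\rho,\qquad -x_j\in X_j^\rho\ \text{ for all }j.
\]
This region does not depend on $r$, and its measure is at most $C\sL^{n-m}(X_1^\rho)\prod_{j=1}^k\sL^{n-m}(X_j^\rho)$. Since $\sum_k\gamma^k\,\EE[Y^2]\,\EE[Y]^{k-1}/k!<\infty$, dominated convergence applies in both \eqref{eq:series} and \eqref{eq:Ir}. It remains to find the almost everywhere limit of the integrand in \eqref{eq:Ir}.

Suppose first that $\theta_j\ne\theta_1$ for some $j$. For almost every $w$, the vector $(0,w)$ is not in the direction space of $Z(z_j)$. The distance from $(y,rw)$ to $K$ then tends to infinity, so the integrand eventually vanishes. Hence $I_r\to0$.

Suppose now that all $\theta_j$ coincide. Then $K=L\times\RR^m$ with $L=\bigcap_j(x_j+X_j)$, and so $\psi_{(y,rw)}(K)=\psi_{(y,0)}(K)$. For almost all $(s,w)$, neither $s$ nor $s+(0,w)$ lies on the boundary of $W$. For large $r$, each of the cubes $[0,1]^n$ and $(y,rw)+[0,1]^n$ is then contained in $r(W-s)$ or disjoint from it. The integrand eventually equals
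\[
\one\{s\in W,\ s+(0,w)\in W\}\;\psi_0(L\times\RR^m)\;\psi_{(y,0)}(L\times\RR^m).
\]
The indicator integrates to $T(W,\theta_1)$. Replace $x_j$ by $x_1+x_j$ for $j\ge2$, so that $L=x_1+X$ with $X=X_1\cap\bigcap_{j=2}^k(x_j+X_j)$. By inclusion--exclusion over the faces of $[0,1]^m$, the other two factors are $\phi_{-x_1}(X)$ and $\phi_{y-x_1}(X)$, where $\phi:=\overline\psi(\theta_1,\cdot\,)$ is a geometric functional on $\cR(\RR^{n-m})$. By Lemma \ref{lem:local} (ii) in dimension $n-m$, integrating their product over $y$ and $x_1$ gives $\overline\psi(\theta_1,X)^2$. Thus
\[
\lim_{r\to\infty}I_r=T(W,\theta_1)\int\overline\psi(\theta_1,X)^2\,\dint x_2\ldots\dint x_k.
\]
Inserting the two limits into \eqref{eq:series} proves the theorem.
\end{proof}

\end{document}
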